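\documentclass[journal,final,twocolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{ex}{Example}
\newtheorem{cor}{Corollary}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\Real}{\mathbb R}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dom}{dom}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\AD}{\mathcal{A}^{\Delta}}
\newcommand{\MD}{\mathcal{M}^{\Delta}}
\newcommand{\HMD}{\mathcal{H}_{\mathcal{M}}^{\Delta}}

\begin{document}

\title{\Large\bfseries A short proof of the Razumikhin theorem for hybrid systems with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
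\maketitle

\begin{abstract}
A hybrid system with memory flows and jumps according to rules that depend on its recent past. Liu and Teel showed that a Lyapunov--Razumikhin function for such a system guarantees $\KL$ pre-asymptotic stability. This note gives a short proof that uses only calculus and produces the $\KL$ bound explicitly. After one rescaling, the Lyapunov function weighted by the exponential of hybrid time is largest on the initial data. The same rescaling shortens the proof of the companion Lyapunov--Krasovskii theorem. Two examples show how the hypotheses must be read.
\end{abstract}

\begin{IEEEkeywords}
Hybrid systems, time delay, Razumikhin theorem, maximum principle, stability.
\end{IEEEkeywords}

\section{Introduction}

Delays and jumps occur together whenever a sampled or resetting controller acts on outdated measurements. A Lyapunov function of the present state need not decrease along the solutions of such a system. Razumikhin's method \cite{razumikhin} asks for decrease only when the present value is large relative to the recent past.

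Liu and Teel \cite[Theorem 1]{liuteel} established a Razumikhin theorem for systems with memory on the hybrid time domains of \cite{goebel}. It allows nonlinear, non-monotone gains and arbitrarily many consecutive jumps. Their proof follows the classical one for functional differential equations \cite[Chapter 5, Theorem 4.2]{hale}. It first shows that the maximum of the Lyapunov function over the memory does not increase. Two arguments by contradiction then show that the function reaches a lower level and stays below it. An induction over levels gives uniform attractivity, and a separate result converts this into a $\KL$ bound. Ren and Xiong \cite{renxiong} extend the theorem to systems with inputs by the same steps, followed by the small-gain argument of \cite{teel}. Related criteria for this class of systems appear in \cite{liusun,wangliren}.

The contribution of this note is a proof in which one formula and one maximum argument replace all of these steps. The formula defines a rescaling $\kappa$ under which the Razumikhin conditions become linear. The argument shows that $e^{t+j}\kappa(V(x(t,j)))$ cannot first reach its maximum by a jump or by a flow. Stability, attractivity and the $\KL$ bound follow together. Both devices have classical precedents, which are credited in Remark~\ref{rem:credit}. As a by-product, we shorten the proof of the Lyapunov--Krasovskii result \cite[Theorem 2]{liuteel}.

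In each theorem, one hypothesis is stated here in the form that the proof in \cite{liuteel} uses, which differs from the form printed there. Examples~\ref{ex:one} and~\ref{ex:two} show that the printed forms, taken literally, do not suffice.

\section{Preliminaries}

\emph{Notation:} For a closed set $\W\subseteq\Real^n$, the Euclidean distance from $z$ to $\W$ is written $\abs{z}_\W$. The class $\K_\infty$ consists of the increasing homeomorphisms of $\Real_{\ge0}=[0,\infty)$. The class $\KL$ consists of the continuous functions $\beta(r,s)$ on $\Real_{\ge0}^2$ that vanish at $r=0$, increase strictly in $r$, and decrease to zero in $s$. A memory size $\Delta\in[0,\infty)$ is fixed throughout.

\subsection{Hybrid systems with memory}

We recall the setting of \cite{liuteel}.

\begin{defn}
A \emph{hybrid arc} is a map $x$ into $\Real^n$ whose domain contains $(0,0)$ and has the form $\dom x=\bigcup_j I^j\times\{j\}$. Here $j$ runs over consecutive integers, each $I^j$ is an interval or a point, $\max I^j=\min I^{j+1}$ whenever both indices occur, and $x(\cdot,j)$ is locally absolutely continuous on $I^j$.
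\end{defn}

The points of $\dom x$ are ordered by their \emph{hybrid time} $t+j$, which grows continuously during flows and by one at each jump. The part of $\dom x$ between any two of its points is compact, and $x$ is continuous on it. The part with $t+j\ge0$ is denoted by $\dom_{\ge0}x$. Let $\MD$ be the set of hybrid arcs whose domain has last point $(0,0)$ and a first point with hybrid time in $[-\Delta-1,-\Delta]$. For $\phi\in\MD$, put $\norm{\phi}_\W:=\max_{\dom\phi}\abs{\phi}_\W$.

The \emph{window} at $(t,j)\in\dom_{\ge0}x$ is the part of $\dom x$ that starts at the last point with hybrid time at most $t+j-\Delta$ and ends at $(t,j)$. Restricting $x$ to this window and translating $(t,j)$ to $(0,0)$ gives the arc $\AD_{[t,j]}x\in\MD$. A window spans at most $\Delta+1$ units of hybrid time, and its first point never moves backward. We may therefore discard the part of $x$ that precedes the window at $(0,0)$, and we always do so.

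\begin{defn}
A \emph{hybrid system with memory} $\HMD=(\C,\F,\D,\G)$ consists of sets $\C,\D\subseteq\MD$ and set-valued maps $\F,\G:\MD\rightrightarrows\Real^n$. A \emph{solution} is a hybrid arc $x$ with $\AD_{[0,0]}x\in\C\cup\D$ such that, on $\dom_{\ge0}x$,
\begin{itemize}
\item $\AD_{[t,j]}x\in\C$ and $\dot x(t,j)\in\F(\AD_{[t,j]}x)$ for each $j$ and almost every $t$;
\item $\AD_{[t,j]}x\in\D$ and $x(t,j+1)\in\G(\AD_{[t,j]}x)$ whenever $(t,j+1)\in\dom x$.
\end{itemize}
\end{defn}

A jump to $g\in\G(\phi)$ turns the memory $\phi\in\D$ into a new memory $\phi_g^+$ with $\phi_g^+(0,0)=g$. The set of all such $\phi_g^+$ is denoted by $\G^+(\D)$.

\begin{defn}
A closed set $\W$ is \emph{$\KL$ pre-asymptotically stable} for $\HMD$ if, for some $\beta\in\KL$, every solution obeys
\begin{equation}\label{eq:KL}
\abs{x(t,j)}_\W\le\beta\big(\norm{\AD_{[0,0]}x}_\W,\,t+j\big)
\quad\text{on }\dom_{\ge0}x.
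\end{equation}
\end{defn}

Call $(t,j)\in\dom_{\ge0}x$ \emph{regular} if $\AD_{[t,j]}x\in\C\cup\D\cup\G^+(\D)$. For a solution, the regular points include $(0,0)$, every point reached by a jump, and almost every point of each flow interval. They are thus dense in $\dom_{\ge0}x$, and by continuity it suffices to check \eqref{eq:KL} at them.

\section{Proofs of the Lyapunov conditions for asymptotic stability}

We first prove the Razumikhin theorem and then reuse its rescaling for Lyapunov--Krasovskii functionals.

\subsection{Stability by Lyapunov--Razumikhin functions}

For a continuous $V:\Real^n\to\Real_{\ge0}$ and $\phi\in\MD$, write $\overline V(\phi):=\max_{\dom\phi}V\circ\phi$. The following is \cite[Theorem 1]{liuteel}, supplemented by a decay estimate. The upper bound in (i) is the one used in inequality (3) of \cite{liuteel}; see Example~\ref{ex:one}.

\begin{thm}\label{thm:raz}
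Let $\W\subseteq\Real^n$ be closed, let $V:\Real^n\to\Real_{\ge0}$ be continuously differentiable, and let $\alpha_1,\alpha_2\in\K_\infty$. Let $\alpha_3,p,\rho:\Real_{\ge0}\to\Real_{\ge0}$ be continuous, with $\alpha_3(r)>0$ and $\rho(r)<r<p(r)$ for $r>0$. Assume that
\begin{itemize}
\item[(i)] $\alpha_1(\abs{\phi(0,0)}_\W)\le V(\phi(0,0))$ on $\C\cup\D\cup\G^+(\D)$, and $\overline V(\phi)\le\alpha_2(\norm{\phi}_\W)$ on $\C\cup\D$;
\item[(ii)] $\nabla V(\phi(0,0))\cdot f\le-\alpha_3(V(\phi(0,0)))$ whenever $\phi\in\C$, $f\in\F(\phi)$ and $\overline V(\phi)\le p(V(\phi(0,0)))$;
\item[(iii)] $V(g)\le\rho(\overline V(\phi))$ whenever $\phi\in\D$ and $g\in\G(\phi)$.
\end{itemize}
Then $\W$ is $\KL$ pre-asymptotically stable for $\HMD$. Moreover, (ii) and (iii) alone imply that every solution satisfies
\begin{equation}\label{eq:decay}
\kappa\big(V(x(t,j))\big)\le e^{-(t+j)}\,\kappa\big(\overline V(\AD_{[0,0]}x)\big)
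\end{equation}
on $\dom_{\ge0}x$, where $\kappa\in\K_\infty$ depends only on $\Delta,\alpha_3,p,\rho$.
\end{thm}

\begin{proof}
\emph{The rescaling.} Let $h:=\Delta+2$ and, for $r>0$,
\[
\gamma(r):=\tfrac12\min\{\alpha_3(r),\,p(r)-r,\,r-\rho(r)\}\in(0,r/2].
\]
Define $\kappa(0):=0$ and
\begin{equation}\label{eq:kappa}
\kappa(r):=\exp\int_1^r w(s)\,ds,\qquad
w(s):=\max_{1/2\le c\le2}\frac{h}{\gamma(cs)}.
\end{equation}
The function $w$ is continuous and $w(s)\ge1/s$, so $\kappa$ belongs to $\K_\infty$ and is $C^1$ on $(0,\infty)$. If $\abs{s-r}\le\gamma(r)$, the choice $c=r/s$ gives $w(s)\ge h/\gamma(r)$. Integrating on either side of $r$, we get
\begin{equation}\label{eq:step}
e^{h}\kappa(r-\gamma(r))\le\kappa(r)\le e^{-h}\kappa(r+\gamma(r)).
\end{equation}
Together with $\kappa'/\kappa=w\ge1/\alpha_3$, this shows that, on $(0,\infty)$,
\begin{equation}\label{eq:linear}
\kappa\circ\rho\le e^{-h}\kappa,\qquad
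\kappa\circ p\ge e^{h}\kappa,\qquad
\kappa'\alpha_3\ge\kappa.
\end{equation}
The first inequality also holds at $0$, since $\rho(0)=0$ by continuity.

\emph{The maximum.} Given a solution $x$, write
\begin{gather*}
v(t,j):=V(x(t,j)),\qquad \bar v(t,j):=\overline V(\AD_{[t,j]}x),\\
u(t,j):=e^{t+j}\kappa(v(t,j)).
\end{gather*}
Truncate $x$ at the point where \eqref{eq:decay} is to be proved. Then $\dom x$ is compact, so $u$ has a maximum $M$ and an earliest maximizer $(t^*,j^*)$. If $t^*+j^*\le0$, then $u\le M\le\kappa(\bar v(0,0))$, which is \eqref{eq:decay}.

Suppose instead that $t^*+j^*>0$, so that $M>u(0,0)\ge0$. Let $(t,j)\in\dom_{\ge0}x$ be earlier than $(t^*,j^*)$. Its window spans at most $h-1$ units of hybrid time, and $u<M$ on it. Hence
\begin{equation}\label{eq:window}
e^{t+j}\kappa(\bar v(t,j))<e^{h-1}M.
\end{equation}

If $(t^*,j^*)$ is reached by a jump from $(t,j)$, then (iii), \eqref{eq:linear} and \eqref{eq:window} give the contradiction
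\[
M\le e^{t+j+1}\kappa(\rho(\bar v(t,j)))\le e^{t+j+1-h}\kappa(\bar v(t,j))<M.
\]

Otherwise it is reached by a flow, and $u\ge M/e$ on some segment $[t_0,t^*]\times\{j^*\}\subseteq\dom_{\ge0}x$ with $t_0<t^*$. At the points $(t,j)$ of this segment with $t<t^*$, \eqref{eq:window} and \eqref{eq:linear} give
\[
e^{t+j}\kappa(\bar v)<e^{h-1}M\le e^{h}u\le e^{t+j}\kappa(p(v)).
\]
Thus $\bar v<p(v)$, and (ii) applies almost everywhere on the segment. Since $v>0$ there, $u$ is absolutely continuous, with
\[
\dot u\le e^{t+j}\big(\kappa(v)-\kappa'(v)\alpha_3(v)\big)\le0
\]
almost everywhere. So $u(t_0,j^*)\ge M$, although $(t^*,j^*)$ is the earliest maximizer. This contradiction proves \eqref{eq:decay}.

By (i) and \eqref{eq:decay}, the bound \eqref{eq:KL} holds at all regular points, and hence everywhere, with the $\KL$ function
\[
\beta(r,s):=\alpha_1^{-1}\circ\kappa^{-1}\big(e^{-s}\kappa(\alpha_2(r))\big).\qedhere
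\]
\end{proof}

\begin{rem}\label{rem:credit}
Rescaling a Lyapunov function to make it decay exponentially is a standard device for systems without delay, in both continuous and discrete time \cite{pralywang,jiangwang,kellett}. Exponential weights are the usual tool for delay systems with linear gains \cite{halanay,mao}, and convergence rates under strengthened Razumikhin conditions are derived in \cite{efimov}. Arguing at the first time an estimate fails is the core of Razumikhin's method \cite{razumikhin,myshkis}. Comparison of a Razumikhin function with a scalar differential equation is also classical \cite{kato}, and \eqref{eq:decay} can be read as a comparison with $\dot r=-1/w(r)$. What is added here is that the single formula \eqref{eq:kappa} linearizes the decay rate, the threshold and the jump gain simultaneously, without any monotonicity. One maximum argument then covers flows and jumps in the full nonlinear theorem.
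\end{rem}

When the gains are linear, a power can serve as $\kappa$. This gives the Halanay-type result \cite[Corollary 1]{liuteel} with a rate.

\begin{cor}
Let $V$ be continuously differentiable and satisfy (i) of Theorem~\ref{thm:raz}. Let $\mu>q>0$ and $0<\rho_0<1$, and assume that
\begin{align*}
\nabla V(\phi(0,0))\cdot f&\le-\mu V(\phi(0,0))+q\overline V(\phi),\\
V(g)&\le\rho_0\overline V(\phi),
\end{align*}
for $\phi\in\C$, $f\in\F(\phi)$ and for $\phi\in\D$, $g\in\G(\phi)$, respectively. Then $\W$ is $\KL$ pre-asymptotically stable, and
\[
V(x(t,j))\le e^{-\lambda(t+j)}\,\overline V(\AD_{[0,0]}x)
\]
for each $\lambda>0$ with $\lambda+qe^{\lambda(\Delta+2)}\le\mu$ and $\rho_0e^{\lambda(\Delta+2)}\le1$.
\end{cor}

\begin{proof}
Every small $\lambda>0$ qualifies. Conditions (ii) and (iii) hold with $\alpha_3(r)=\lambda r$, $p(r)=e^{\lambda(\Delta+2)}r$ and $\rho(r)=\rho_0r$. The function $\kappa(r)=r^{1/\lambda}$ satisfies \eqref{eq:linear}, so the maximum argument gives \eqref{eq:decay} for this $\kappa$.
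\end{proof}

The upper bound printed in \cite[Theorem 1]{liuteel} is $V(z)\le\alpha_2(\abs{z}_\W)$ at the endpoints $z=\phi(0,0)$. The proof there applies it at all values of the initial arc, which gives our form of (i); in \cite{renxiong} it is imposed for every $z$. The next example shows that the endpoints alone are not enough.

\begin{ex}[The upper bound must cover the initial memory]\label{ex:one}
Take $n=\Delta=1$, $\W=\{0,2\}$, $V(z)=z^2$ and $\C=\emptyset$. Let $\D$ consist of the arcs with domain $\{(0,-1),(0,0)\}$ that satisfy $\abs{\phi(0,-1)}\le2$ and $\abs{\phi(0,0)}\le1$. Let $\G(\phi)=\{\phi(0,-1)/2\}$ on $\D$. Every arc in $\D\cup\G^+(\D)$ ends in $[-1,1]$, where $V(z)=\abs{z}_\W^2$. Condition (ii) is vacuous, and (iii) holds with $\rho(r)=r/4$. However, the solution
\[
x(0,-1)=2,\qquad x(0,0)=0,\qquad x(0,1)=1
\]
has $\norm{\AD_{[0,0]}x}_\W=0$ and $\abs{x(0,1)}_\W=1$, which violates \eqref{eq:KL}.
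\end{ex}

\subsection{Stability by Lyapunov--Krasovskii functionals}

The passage from \eqref{eq:kappa} to \eqref{eq:step} works for any $h\ge1$ and any continuous $\gamma$ with $0<\gamma(r)\le r/2$. This also yields \cite[Theorem 2]{liuteel}. Its flow condition is stated here in the integrated form with which the proof in \cite{liuteel} begins; see Example~\ref{ex:two}.

\begin{thm}\label{thm:kras}
Let $\W\subseteq\Real^n$ be closed. Assume that for each $b>0$ there is $L(b)>0$ such that $\abs{f}\le L(b)$ whenever $\phi\in\C$, $\norm{\phi}_\W\le b$ and $f\in\F(\phi)$. Let $V:\MD\to\Real_{\ge0}$, let $\alpha_1,\alpha_2\in\K_\infty$, and let $\alpha_3$ be continuous and positive definite. Assume that
\begin{itemize}
\item[(i)] $\alpha_1(\abs{\phi(0,0)}_\W)\le V(\phi)\le\alpha_2(\norm{\phi}_\W)$ on $\C\cup\D\cup\G^+(\D)$;
\item[(ii)] whenever a solution $x$ flows on $[t,t']\times\{j\}\subseteq\dom_{\ge0}x$,
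\[
V(\AD_{[t',j]}x)-V(\AD_{[t,j]}x)\le-\int_t^{t'}\!\alpha_3(\abs{x(s,j)}_\W)\,ds;
\]
\item[(iii)] $V(\phi_g^+)-V(\phi)\le-\alpha_3(\abs{\phi(0,0)}_\W)$ whenever $\phi\in\D$ and $g\in\G(\phi)$.
\end{itemize}
Then $\W$ is $\KL$ pre-asymptotically stable for $\HMD$.
\end{thm}

\begin{proof}
We may take $L$ continuous and $\alpha_2\ge\alpha_1$. For $r>0$, put $b:=\alpha_1^{-1}(r)$, $\delta:=\frac12\alpha_2^{-1}(r/2)$, $\theta:=\min\{1,\delta/L(b)\}$ and
\[
\gamma(r):=\min\Big\{r/2,\ \theta\min_{[\delta,b]}\alpha_3\Big\}.
\]
This $\gamma$ is continuous and positive. Define $\kappa$ by \eqref{eq:kappa} with $h:=2\Delta+7$.

Given a solution $x$, label the points of $\dom_{\ge0}x$ by their hybrid times, and write $v(t+j):=V(\AD_{[t,j]}x)$. By (ii) and (iii), $v$ is non-increasing. We claim that, for any two points $\sigma$ and $\tau\ge\sigma+h-1$,
\begin{equation}\label{eq:drop}
v(\sigma)=r>0\quad\Longrightarrow\quad v(\tau)\le r-\gamma(r).
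\end{equation}

We may assume that $v(\tau)>r/2$. By (i) and the density of regular points, $\abs{x}_\W\le b$ after $\sigma$. Hence $\abs{\dot x}\le L(b)$ almost everywhere after $\sigma+\Delta+1$. Choose a regular point strictly between $\sigma+2\Delta+2$ and $\sigma+2\Delta+4$. There $v>r/2$, so by (i) its window contains a point $\sigma'$ at which $\abs{x}_\W\ge2\delta$. Note that $\sigma+\Delta+1<\sigma'<\tau-2$. From $\sigma'$ on, $\abs{x}_\W$ remains in $[\delta,b]$ until $x$ has flowed for time $\theta$ or is about to jump, whichever comes first. That flow or that jump lowers $v$ by at least $\gamma(r)$ before $\tau$, which proves \eqref{eq:drop}.

For every point $\tau\ge h$ there is a point $\sigma\in[\tau-h,\tau-h+1]$. By \eqref{eq:drop} and \eqref{eq:step}, or trivially if $v(\sigma)=0$,
\[
e^{\tau}\kappa(v(\tau))\le e^{\tau-h}\kappa(v(\sigma))\le e^{\sigma}\kappa(v(\sigma)).
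\]
Stepping back until the hybrid time is below $h$, we obtain $e^{\tau}\kappa(v(\tau))\le e^{h}\kappa(v(0))$ for all $\tau$. By (i), the bound \eqref{eq:KL} follows with $\beta(r,s):=\alpha_1^{-1}\circ\kappa^{-1}(e^{h-s}\kappa(\alpha_2(r)))$.
\end{proof}

\begin{rem}
The flow-or-jump estimate behind \eqref{eq:drop} is that of Liu and Teel, which adapts Krasovskii's classical argument \cite[Chapter 5]{hale}. The saving is therefore smaller than for Theorem~\ref{thm:raz}. The rescaling replaces the selection and counting of excursions, the separate treatment of stability and attractivity, and the conversion to a $\KL$ bound.
\end{rem}

In \cite{liuteel}, condition (ii) is printed as $D^+V(\phi)\le-\alpha_3(\abs{\phi(0,0)}_\W)$ on $\C$, where $D^+$ is the upper right Dini derivative along solutions. This implies the integrated form when $V$ is locally absolutely continuous along flows. Some such regularity has to be understood.

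\begin{ex}[The Dini inequality alone is not enough]\label{ex:two}
Consider $\dot z=0$, $\dot\xi=1$, with $\C=\MD$, $\D=\emptyset$ and $\W=\{0\}\times\Real$. Let $V(\phi):=z^2e^{\lfloor\xi\rfloor-\xi}$, where $(z,\xi)=\phi(0,0)$. Then $z^2/e\le V\le z^2$ and $D^+V=-V\le-z^2/e$, yet $\abs{x}_\W=\abs{z}$ is constant along every flow.
\end{ex}

\section{Conclusions}

The Razumikhin conditions for a hybrid system with memory become linear after an explicit rescaling of the Lyapunov function. Exponential decay of the rescaled function then follows by examining one earliest maximizer. This proves the theorem of Liu and Teel with a closed-form $\KL$ bound, with no induction over levels and no appeal to other stability results. The same rescaling gives a closed-form bound in their Lyapunov--Krasovskii theorem.

\end{document}
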